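\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\D}{\mathcal{D}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\wick}[1]{\mathopen{:}#1\mathclose{:}}

\begin{document}
\title{Kinetic theory for dilute cohesive granular gases with arbitrary inelasticity and trapping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The kinetic theory of inelastic spheres with a square well attraction has so far been restricted to nearly elastic collisions without trapping. We solve the two-body problem for every restitution coefficient $e$ and obtain the trapping and cooling rates in closed form. Trapping already occurs at first order in $1-e$. We then derive the Navier-Stokes transport coefficients in the leading Sonine approximation, with no expansion in the inelasticity or the well depth, for two models of the trapped pairs. The $1/T$ divergence of the perturbative theory is absent. The leading cohesive correction at high temperature is the same for both models and is given in elementary functions for all $e$.
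\end{abstract}
\maketitle

\section{Introduction}
Kinetic theory connects the collisions of individual grains with the continuum equations for granular flow. For a dilute gas of dry grains, the cooling law \cite{Haff}, the leading deviation from the Maxwellian \cite{Noije} and the transport coefficients \cite{Brey} are known for any restitution coefficient $e$. This range matters because real grains are often far from elastic.

Fine powders also attract each other, and the simplest model of this attraction is a square well. Its transport coefficients are classical for $e=1$ \cite{Holleran,Davis}. Takada, Saitoh and Hayakawa \cite{TSH} calculated them to first order in $1-e$, neglecting the trapping of pairs in the well. Their correction diverges as the inverse of the temperature $T$. Later work on sheared gases \cite{TH} and mixtures \cite{Yoshii} is also limited to nearly elastic collisions. Cooling laws of attracting grains were studied in Refs.~\cite{Muller,Gonzalez,Murphy}; in particular, Murphy and Subramaniam \cite{Murphy} included sticking for a short-ranged attraction. Continuum theories of aggregating particles have been built on other collision models \cite{Kellogg,Osinsky}. To our knowledge, the transport coefficients of the square well gas are not known at finite inelasticity or with trapping.

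In this paper we derive them for $0<e<1$ and any width and depth of the well. The two-body results are exact. The kinetic theory uses the approximations that are standard for dry grains \cite{Brey}, together with an explicit rule for the trapped pairs. From earlier work we take the Chapman-Enskog scheme for temperature-dependent collisions \cite{BP,Confined} and for a gas that loses particles \cite{Coppex}.

Section \ref{sec:two} treats the two-body problem, and Sec.~\ref{sec:kin} derives the cooling rate and the transport coefficients. Section \ref{sec:comp} compares them with known limits. Sections \ref{sec:disc} and \ref{sec:conc} contain the discussion and conclusion. Appendices \ref{app:mom} and \ref{app:CE} give the collision moments and the Chapman-Enskog expansion. Appendices \ref{app:high} and \ref{app:low} treat high and low temperatures.

\section{Scattering and trapping by the square well potential}\label{sec:two}
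Smooth spheres of mass $m$ and diameter $d$ interact through a potential equal to $-\varepsilon$ for $d<r\le\lambda d$ and zero for $r>\lambda d$. At $r=d$ the radial relative velocity is multiplied by $-e$. We write
\begin{equation}
\delta=1-e^2,\qquad \Lambda=\lambda^2-1,\qquad \beta=\varepsilon/T .
\end{equation}
In this section $T$ is only a unit of energy.

For a pair with relative speed $v$ and impact parameter $b<\lambda d$, define
\begin{equation}
y=\frac{mv^2}{4T},\qquad w=\frac{b^2}{\lambda^2d^2}\,y,\qquad u=y-w .
\end{equation}
Thus $u$ and $w$ are the radial and tangential kinetic energies just outside the well. Angular momentum is conserved, so the tangential energy at the core is $\lambda^2w$ and the radial energy there is
\begin{equation}
z=y+\beta-\lambda^2w=u+\beta-\Lambda w .
\end{equation}
The cores touch if $z>0$. Otherwise the collision is grazing and elastic. With $z_+=\max(z,0)$, the dissipated energy is $\delta z_+$. The outgoing total and radial energies are therefore
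\begin{equation}
y'=y-\delta z_+,\qquad u'=u-\delta z_+ .\label{eq:out}
\end{equation}

The pair escapes if $u'>0$. If $u'<0$, it is reflected at the edge of the well, as in the bound collisions of Ref.~\cite{Davis}. Further core collisions lower the energy at fixed $w$, so an isolated pair then never escapes. Since $u\ge0$, the condition $u'<0$ is equivalent to $e^2u<\delta(\beta-\Lambda w)$. Hence \emph{trapping occurs exactly in the triangle}
\begin{equation}
\frac{u}{u_0}+\frac{w}{w_0}<1,\qquad u_0=\frac{\delta\beta}{e^2},\qquad w_0=\frac{\beta}{\Lambda}.\label{eq:tri}
\end{equation}
Let $y_-$ and $y_+$ be the smaller and larger of $u_0$ and $w_0$. Intersecting the triangle with the line $u+w=y$ gives the trapping cross section
\begin{equation}
\frac{\sigma_{\rm trap}}{\pi\lambda^2d^2}=
\begin{cases}
1 & (y\le y_-),\\
y_-(y_+-y)/[y(y_+-y_-)] & (y_-<y<y_+),\\
0 & (y> y_+).
\end{cases}
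\end{equation}

We next find the scattering angle $\chi$ of an escaping pair. The polar angle swept along a straight segment is the difference between the inclinations of the velocity to the radial direction at its two ends. Adding the segments before and after the closest approach gives
\begin{gather}
\chi=\pi-\theta-\theta',\qquad
\theta=\arctan\sqrt{\frac{\lambda^2w}{z_+}}+\alpha(u),\qquad
\theta'=\arctan\sqrt{\frac{\lambda^2w}{e^2z_+}}+\alpha(u'),\label{eq:chi}\\
\alpha(u)=\arctan\sqrt{\frac wu}-\arctan\sqrt{\frac{w}{u+\beta}} .\label{eq:alpha}
\end{gather}
Grazing collisions are included through $\arctan\infty=\pi/2$.

The velocity rules of Refs.~\cite{TSH,TH,Yoshii} change only the component along the direction of closest approach. This amounts to setting $y\sin^2\theta=y'\sin^2\theta'$, which does not hold in general. For example, when $\lambda\to\infty$ at fixed $b$, the two sides are in the ratio of $y/(y+\beta)$ to $y'/(y'+\beta)$. We therefore work directly with Eqs.~(\ref{eq:out}) and (\ref{eq:chi}).

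\section{Kinetic theory and hydrodynamic equations}\label{sec:kin}
Only a third grain can break a trapped pair. A closed equation for the one-particle distribution $f$ thus needs a rule for the triangle (\ref{eq:tri}). We treat two rules together.
\begin{itemize}
\item[(I)] \emph{Release.} The pair keeps its center-of-mass velocity and angular momentum. It leaves the well with zero radial velocity at a random orbital phase. Thus $y'=w$, and $\chi$ is uniform on $[0,2\pi)$. Particle number and momentum are conserved, as in Ref.~\cite{TSH}.
\item[(II)] \emph{Removal.} The pair is taken out of the gas, and $f$ describes the free grains.
\end{itemize}
Let $H=0$ for a removed pair and $H=1$ otherwise. The Boltzmann equation $(\partial_t+\bm v\cdot\bm\nabla)f=I(f,f)$ is defined by
\begin{equation}
\int d\bm v\,\psi I=\frac12\int d\bm v_1d\bm v_2\int_{b<\lambda d}d^2b\;v_{12}f_1f_2
\left[H(\psi_1'+\psi_2')-\psi_1-\psi_2\right]\label{eq:BE}
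\end{equation}
for any test function $\psi(\bm v)$. An average over the phase is understood under rule (I).

For two Maxwellian particles, $y$ has the density $2\sqrt{y/\pi}\exp(-y)$. Also $v_{12}=2\sqrt{Ty/m}$ and $2\pi b\,db=\pi\lambda^2d^2dw/y$. At number density $n$, the collision frequency weighted by $F(u,w)$ is then $\nu\av F$, where
\begin{equation}
\nu=4nd^2\sqrt{\frac{\pi T}{m}},\qquad
\av F=\lambda^2\int_0^\infty du\int_0^\infty dw\,\exp(-u-w)F .\label{eq:av}
\end{equation}
If $F$ is homogeneous of degree $k$ in $(u,w,\beta)$, rescaling $u$ and $w$ by $\beta$ shows that
\begin{equation}
\av{yF}=(k+2-\D)\av F,\qquad \D\equiv\beta\frac{d}{d\beta}.\label{eq:scale}
\end{equation}

We need the Sonine polynomials
\begin{equation}
S_2(x)=\frac{x^2}2-\frac{5x}2+\frac{15}8,\quad
S_3(x)=-\frac{x^3}6+\frac{7x^2}4-\frac{35x}8+\frac{35}{16},\quad
\bar S_2(x)=\frac{x^2}2-\frac{9x}2+\frac{63}8,
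\end{equation}
whose argument is $y$ unless shown. The collision law enters only through
\begin{align}
\Delta_0&=1-H, & \Delta_1&=y-\tfrac32-H\left(y'-\tfrac32\right),\nonumber\\
\Delta_2&=S_2(y)-HS_2(y'), & \Delta_{\rm t}&=\tfrac23y(y-Hy')+Hyy'\sin^2\chi .\label{eq:Delta}
\end{align}

\subsection{Homogeneous cooling}
Let $\bm U$ be the flow velocity, $\bm V=\bm v-\bm U$, $v_T=\sqrt{2T/m}$ and $\bm c=\bm V/v_T$. We take $f^{(0)}=f_{\rm M}[1+a_2S_2(c^2)]$, with $f_{\rm M}$ the Maxwellian, and keep the collision moments to linear order in $a_2$. Then $\partial_tn=-\nu\xi^*n$ and $\partial_tT=-\nu\zeta^*T$, where (Appendix \ref{app:mom})
\begin{equation}
\xi^*=\av{\left(1+\frac{a_2}2S_2\right)\Delta_0},\qquad
\zeta^*=\frac13\av{\left(1+\frac{a_2}2S_2\right)\Delta_1+\frac{5a_2}4\left(y-\frac32\right)\Delta_0}.\label{eq:rates}
\end{equation}
Their values at $a_2=0$ are denoted by $\xi_{\rm M}$ and $\zeta_{\rm M}$. The linearized equation for $a_2$ is
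\begin{gather}
\zeta_{\rm M}\D a_2+\gamma a_2=s,\qquad s=-\frac2{15}\av{\Delta_2},\label{eq:a2}\\
\gamma=\av{\frac{\Delta_0}8+\frac5{18}\left(y-\frac32\right)\Delta_1+\frac{S_2\Delta_2}{15}+\frac{2\Delta_{\rm t}}{15}}-\xi_{\rm M}-2\zeta_{\rm M}.\label{eq:gamma}
\end{gather}

The rates have closed forms. For $w<w_0$, trapping means $u<A\equiv u_0(1-w/w_0)$. The Maxwellian trapping frequency is therefore $\nu\Xi$, with
\begin{equation}
\Xi=\lambda^2\int_0^{w_0}dw\,\exp(-w)[1-\exp(-A)]
=\lambda^2\left[1-\frac{u_0\exp(-w_0)-w_0\exp(-u_0)}{u_0-w_0}\right].\label{eq:Xi}
\end{equation}
The case $u_0=w_0$ follows by continuity.

Under rule (I), $\xi^*=0$ and $\Delta_1=\min(u,\delta z_+)$. The integral $\int du\exp(-u)\Delta_1$ equals $\delta+e^2[1-\exp(-A)]$ for $w<w_0$, and $\delta\exp[-\Lambda(w-w_0)]$ for $w>w_0$. Integrating over $w$, and using Eq.~(\ref{eq:scale}) for the term in $a_2$, we obtain the generalization of Haff's law:
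\begin{equation}
\zeta_{\rm M}^{\rm (I)}=\frac{1-e^2}{3}\left[\lambda^2-\Lambda\exp(-w_0)\right]+\frac{e^2}{3}\,\Xi,\qquad
\zeta^*=\zeta_{\rm M}^{\rm (I)}+\frac{a_2}{16}\left(3-8\D+4\D^2\right)\zeta_{\rm M}^{\rm (I)}.\label{eq:zetaI}
\end{equation}

Under rule (II), $\Delta_1$ is larger by $w-3/2$ on the triangle. Rescaling $w$ shows that the contribution of $w$ is $\Xi-w_0\partial\Xi/\partial w_0$, with the derivative taken at fixed $u_0$ and $\lambda$. Hence
\begin{equation}
\xi_{\rm M}^{\rm (II)}=\Xi,\qquad
\zeta_{\rm M}^{\rm (II)}=\zeta_{\rm M}^{\rm (I)}-\frac\Xi6-\frac{w_0}3\frac{\partial\Xi}{\partial w_0}.\label{eq:zetaII}
\end{equation}

\subsection{Hydrodynamic equations}
At Navier-Stokes order, the moments of Eq.~(\ref{eq:BE}) give
\begin{align}
(\partial_t+\bm U\cdot\bm\nabla)n+n\bm\nabla\cdot\bm U&=-\xi n,\label{eq:h1}\\
mn(\partial_t+\bm U\cdot\bm\nabla)\bm U+\bm\nabla\cdot P&=-\nu\omega_U\,m\bm q/T,\label{eq:h2}\\
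(\partial_t+\bm U\cdot\bm\nabla)T+\frac2{3n}\left(P:\bm\nabla\bm U+\bm\nabla\cdot\bm q\right)&=-\zeta T.\label{eq:h3}
\end{align}
With $[\cdots]$ denoting the symmetric traceless part of a tensor, the pressure tensor and the heat flux are
\begin{equation}
P=nT\,\mathsf 1-2\eta[\bm\nabla\bm U],\qquad \bm q=-\kappa\bm\nabla T-\mu\bm\nabla n .\label{eq:const}
\end{equation}
We define reduced coefficients by
\begin{equation}
\eta=\frac{nT}{\nu}\eta^*,\qquad \kappa=\frac{5nT}{2m\nu}\kappa^*,\qquad \mu=\frac{5T^2}{2m\nu}\mu^* .\label{eq:red}
\end{equation}
In the first Sonine approximation they obey (Appendix \ref{app:CE})
\begin{align}
\zeta^*\D\eta^*+\left(\omega_\eta-\tfrac12\zeta^*\right)\eta^*&=1,\label{eq:eta}\\
\zeta^*\D\kappa^*+\left(\omega_\kappa-2\zeta^*+\D\zeta^*\right)\kappa^*-\left(\tfrac12\xi^*-\D\xi^*\right)\mu^*&=1+2a_2-\D a_2,\label{eq:kappa}\\
\zeta^*\D\mu^*+\left(\omega_\kappa-\tfrac32\zeta^*-\xi^*\right)\mu^*-\zeta^*\kappa^*&=a_2 .\label{eq:mu}
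\end{align}
Here $\D\zeta^*$ and $\D\xi^*$ include the variation of $a_2(\beta)$. The collision frequencies are (Appendix \ref{app:mom})
\begin{align}
\omega_\eta&=\frac15\av{\left(1+\frac{a_2}4\bar S_2\right)\Delta_{\rm t}+\left(\frac52-\frac{17a_2}{24}S_2\right)\Delta_0},\label{eq:weta}\\
\omega_\kappa&=\frac2{15}\av{\left(1-\frac{a_2}4\bar S_2\right)\Delta_{\rm t}
+\left(\frac{25}{12}y-\frac{25}8-\frac{5a_2}{16}S_3\right)\Delta_1
+\left(\frac{15}8+\frac{29a_2}{32}S_2\right)\Delta_0},\label{eq:wkappa}\\
\omega_U&=\frac13\av{\left(y-\frac32-\frac{3a_2}{20}S_3\right)\Delta_0}.\label{eq:wU}
\end{align}

Because $a_2$ depends on $T$, a compression drives it away from its homogeneous value, as in other granular gases with an intrinsic energy scale \cite{Confined}. The rates $\xi/\nu$ and $\zeta/\nu$ in Eqs.~(\ref{eq:h1}) and (\ref{eq:h3}) are given by Eq.~(\ref{eq:rates}) with $a_2$ replaced by $a_2+a_U\bm\nabla\cdot\bm U/\nu$, where
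\begin{equation}
\zeta_{\rm M}\D a_U+\left(\gamma+\xi_{\rm M}+\tfrac12\zeta_{\rm M}\right)a_U=-\tfrac23\D a_2 .\label{eq:aU}
\end{equation}
This effect and the term $\D a_2$ in Eq.~(\ref{eq:kappa}) are absent from Ref.~\cite{TSH}.

\subsection{Transport coefficients}
The solution of $\zeta^*\D X+RX=B$ that stays bounded as $T\to\infty$ is
\begin{equation}
{\cal G}\{R,B\}=\int_0^\beta\frac{d\beta_1}{\beta_1}\frac{B(\beta_1)}{\zeta^*(\beta_1)}
\exp\left(-\int_{\beta_1}^\beta\frac{d\beta_2}{\beta_2}\frac{R(\beta_2)}{\zeta^*(\beta_2)}\right).\label{eq:G}
\end{equation}
The same formula with $\zeta_{\rm M}$ in place of $\zeta^*$ solves Eqs.~(\ref{eq:a2}) and (\ref{eq:aU}). Under rule (I) the transport coefficients are
\begin{equation}
\begin{gathered}
\eta^*={\cal G}\left\{\omega_\eta-\tfrac12\zeta^*,\,1\right\},\qquad
\kappa^*={\cal G}\left\{\omega_\kappa-2\zeta^*+\D\zeta^*,\,1+2a_2-\D a_2\right\},\\
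\mu^*={\cal G}\left\{\omega_\kappa-\tfrac32\zeta^*,\,a_2+\zeta^*\kappa^*\right\}.
\end{gathered}\label{eq:main}
\end{equation}
Under rule (II), $\eta^*$ has the same form. The pair $(\kappa^*,\mu^*)$ is given by Eq.~(\ref{eq:G}) with the ordered exponential of the $2\times2$ matrix in Eqs.~(\ref{eq:kappa}) and (\ref{eq:mu}).

These formulas are the main result. They involve no expansion in $1-e$, $\lambda-1$ or $\varepsilon/T$. By Eq.~(\ref{eq:scale}), the scattering angle enters only through the single function $\av{Hyy'\sin^2\chi}$ and its derivatives. All other averages are elementary, since they are integrals of polynomials times $\exp(-u-w)$ over polygonal regions.

Appendix \ref{app:low} shows that the solutions exist and are unique as long as $\zeta_{\rm M}$ and $\zeta^*$ are positive. Under rule (I) this holds at every temperature in the Maxwellian approximation $a_2=0$. With $a_2$ retained, it holds provided $-1/4\le a_2<8/5$, a weaker condition than the smallness of $a_2$ that the Sonine truncation already assumes. The low temperature limits are then finite and independent of $e$:
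\begin{equation}
a_2\to\frac{16}{97},\qquad \lambda^2\eta^*\to1.91,\qquad \lambda^2\kappa^*\to6.72,\qquad \lambda^2\mu^*\to6.69 .\label{eq:lowI}
\end{equation}

At high temperature the results become fully explicit. The triangle has area $u_0w_0/2={\cal O}(\beta^2)$, so the terms of order $\beta$ do not depend on the rule. At fixed $e$ and $\lambda$, and up to ${\cal O}(\beta^2\ln\beta)$, Appendix \ref{app:high} gives $\xi^*=\omega_U=0$ and
\begin{align}
\zeta^*&=\frac\delta3\left\{1+\frac{3a_2}{16}+\beta\left(1-\frac{a_2}{16}\right)\right\},\qquad
s=\frac\delta{15}\left\{2\delta-1+\beta(1+2\delta)\right\},\label{eq:hz}\\
\gamma&=\frac{2\Omega_0}{15}+\frac\delta{16}-\frac{\delta^2}8+\beta\left(\frac{2\Omega_1}{15}-\frac{329\delta}{720}-\frac{\delta^2}{40}\right),\\
\omega_\eta&=\frac{\Omega_0}5\left(1-\frac{a_2}{32}\right)+\beta\frac{\Omega_1}5\left(1+\frac{3a_2}{32}\right),\\
\omega_\kappa&=\frac2{15}\left\{\Omega_0\left(1+\frac{a_2}{32}\right)+\delta\left(\frac{25}8-\frac{5a_2}{256}\right)\right\}
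+\frac{2\beta}{15}\left\{\Omega_1\left(1-\frac{3a_2}{32}\right)+\delta\left(\frac{25}{24}+\frac{5a_2}{256}\right)\right\}.\label{eq:hk}
\end{align}
Here $\Omega_0=(1+e)(3-e)$ and $\Omega_1=j+4\delta/3$, where $j(e,\lambda)$ is the elementary function in Eqs.~(\ref{eq:j})--(\ref{eq:I2}).

Write each quantity as $X=X_0+\beta X_1+{\cal O}(\beta^2\ln\beta)$. Equation (\ref{eq:a2}) gives
\begin{equation}
a_{2,0}=\frac{s_0}{\gamma_0},\qquad a_{2,1}=\frac{s_1-\gamma_1a_{2,0}}{\gamma_0+\delta/3}.
\end{equation}
Inserting this $a_2$ in $\zeta^*$, $\omega_\eta$ and $\omega_\kappa$ and collecting powers of $\beta$, we find
\begin{align}
\eta_0^*&=\frac1{\omega_{\eta0}-\zeta_0^*/2}, &
\eta_1^*&=-\frac{\omega_{\eta1}-\zeta_1^*/2}{\omega_{\eta0}+\zeta_0^*/2}\,\eta_0^*,\label{eq:e1}\\
\kappa_0^*&=\frac{1+2a_{2,0}}{\omega_{\kappa0}-2\zeta_0^*}, &
\kappa_1^*&=\frac{a_{2,1}-(\omega_{\kappa1}-\zeta_1^*)\kappa_0^*}{\omega_{\kappa0}-\zeta_0^*},\\
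\mu_0^*&=\frac{a_{2,0}+\zeta_0^*\kappa_0^*}{\omega_{\kappa0}-3\zeta_0^*/2}, &
\mu_1^*&=\frac{a_{2,1}+\zeta_0^*\kappa_1^*+\zeta_1^*\kappa_0^*-(\omega_{\kappa1}-3\zeta_1^*/2)\mu_0^*}{\omega_{\kappa0}-\zeta_0^*/2}.\label{eq:m1}
\end{align}
The closed forms of Ref.~\cite{TSH} contain the cohesive correction to these coefficients only at $e=1$.

The dependence on $e$ is strong. For $\lambda=1.5$ and $e\to1$, both $\eta$ and $\kappa$ carry the factor $1-0.261\beta$. For $\lambda=1.5$ and $e=0.7$, one has $j\simeq0.171$, $a_{2,0}\simeq0.0013$ and $a_{2,1}\simeq0.100$, so that
\begin{equation}
\eta^*\simeq1.43(1-0.094\beta),\qquad \kappa^*\simeq2.55(1+0.047\beta),\qquad \mu^*\simeq0.91(1+1.07\beta).
\end{equation}
The relative correction to the viscosity is almost three times smaller, and the correction to the thermal conductivity has changed sign.

\section{Comparison with known results}\label{sec:comp}
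\subsection{Hard core limit}
At $\beta=0$, Eqs.~(\ref{eq:hz})--(\ref{eq:hk}) give
\begin{gather}
a_2=\frac{16(1-e)(1-2e^2)}{81-17e+30e^2(1-e)},\qquad
\omega_\eta=\frac{(1+e)(3-e)}5\left(1-\frac{a_2}{32}\right),\nonumber\\
\omega_\kappa=(1+e)\left(\frac{49-33e}{60}+\frac{19-3e}{1920}a_2\right).\label{eq:HS}
\end{gather}
These are the results of Refs.~\cite{Noije,Brey} for all $e$.

In the normalization of Ref.~\cite{TSH}, the coefficients of $1-e$ in $\eta$, $\kappa$ and $\mu$ are $157/384$, $57/128$ and $75/64$. That work also keeps the next Sonine coefficient $a_3$, which we omit, and finds $1567/3840$, $539/1280$ and $1185/1024$.

\subsection{Nearly elastic limit}
For $\delta\to0$ at fixed $\beta$, Eq.~(\ref{eq:zetaI}) becomes
\begin{equation}
3\zeta_{\rm M}^{\rm (I)}=\delta\left\{1+\lambda^2\beta-\Lambda^2[1-\exp(-w_0)]\right\}+{\cal O}(\delta^2).\label{eq:near}
\end{equation}
The leading term is $\delta\av{z_+}$, which is the double integral for the cooling rate in Ref.~\cite{TSH}. At $e=1$ we have $\eta^*=5/\av{y^2\sin^2\chi}$ and $\kappa^*=3\eta^*/2$, the classical expressions \cite{Holleran}. Their high temperature factor is $1-\beta j/4$, and Appendix \ref{app:high} gives
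\begin{equation}
\frac j4=-\frac1{12}\left\{30\lambda^5-26\lambda^3-4+3\lambda^2(\lambda^2-1)(5\lambda^2-1)\ln\frac{\lambda-1}{\lambda+1}\right\}.
\end{equation}
The same function appears in Table II of the arXiv version of Ref.~\cite{TSH}, with $1/96$ in place of $1/12$. A very wide well provides an independent check. At this order it only multiplies the hard core cross section by $1+\beta/y$, so $j/4\to1/3$. This confirms the factor $1/12$.

\section{Discussion}\label{sec:disc}
Trapping cannot be neglected in a theory of first order in $1-e$. Pairs left with negative energy have both $u$ and $w$ of order $\delta$, so their weight is ${\cal O}(\delta^2)$. The centrifugal barrier, however, also retains pairs of positive energy, and Eq.~(\ref{eq:Xi}) gives
\begin{equation}
\Xi=\delta\lambda^2\beta\left\{1-\frac{1-\exp(-w_0)}{w_0}\right\}+{\cal O}(\delta^2).
\end{equation}
At $a_2=0$, Eq.~(\ref{eq:weta}) shows that $\omega_\eta$ is larger under rule (II) than under rule (I) by at least $\Xi/2$. At any finite temperature, the fate of trapped pairs therefore matters at first order in $1-e$.

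The origin of the $1/T$ divergence is also visible. For $w_0\to\infty$ we have $\Xi\to\lambda^2[1-\exp(-u_0)]$. The divergent term $\delta\lambda^2\beta$ in Eq.~(\ref{eq:near}) is the first term in the expansion of this bounded function. The full rate $\zeta_{\rm M}^{\rm (I)}$ goes from $(1-e^2)/3$ to $\lambda^2/3$, the value for perfectly inelastic spheres of diameter $\lambda d$. Such a crossover was found for short-ranged attraction in Ref.~\cite{Murphy}. Equation (\ref{eq:zetaI}) describes it for a well of any width.

Both rules are models, and neither describes the growth of clusters in a closed system \cite{TH}. A measure of when this matters is the fraction of grains trapped during cooling from a very high temperature:
\begin{equation}
\int_0^\beta\frac{d\beta_1}{\beta_1}\frac{\Xi}{\zeta_{\rm M}}\simeq\frac{3\lambda^2\beta^2}{4e^2\Lambda}\qquad(\beta\to0).
\end{equation}
We therefore expect Eqs.~(\ref{eq:e1})--(\ref{eq:m1}) to hold also when the pairs stay in the gas. The limits (\ref{eq:lowI}) belong to rule (I) only. We have not tested the Sonine truncation against simulations.

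Two further cautions apply to rule (II). First, removing slow pairs can stop the cooling. For $e\to0$, Eq.~(\ref{eq:zetaII}) gives $3\zeta_{\rm M}\exp(w_0)=1+\lambda^2\{[\exp(w_0)-1]/2-w_0\}$, which has a zero if $\lambda^2\ge2/(2\ln2-1)$. The results then apply above the temperature of the first zero. Second, the equations for $\kappa$ and $\mu$ are nearly singular as $T\to0$ (Appendix \ref{app:low}), so their limiting values are sensitive to the truncation.

\section{Conclusion}\label{sec:conc}
We have extended the kinetic theory of the square well granular gas from nearly elastic collisions to all restitution coefficients. The trapping region is a triangle in the plane of radial and tangential energies, which leads to closed forms for the trapping and cooling rates. The transport coefficients follow by quadrature and are free of the $1/T$ divergence. Their leading cohesive correction is elementary and does not depend on the rule for trapped pairs.

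\appendix
\section{Moments of the collision integral}\label{app:mom}
Put $\bm c_{1,2}=\bm C\pm\bm g$, so that $y=2g^2$, and let $Z=2C^2$. Under the Maxwellian, the components of $\bm C$ and $\bm g$ are independent with variance $1/4$. Collisions do not change $\bm C$. For $f=f_{\rm M}(1+\varphi)$ and $\Psi=\psi_1+\psi_2$, Eq.~(\ref{eq:BE}) reads
\begin{equation}
\int d\bm v\,\psi I=-\frac{n\nu}2\av{\overline{(1+\varphi_1)(1+\varphi_2)(\Psi-H\Psi')}},\label{eq:weak}
\end{equation}
where the bar averages over $\bm C$ and the orientation of the collision. The required pair sums are
\begin{align}
\psi&=c^2-\tfrac32: & \Psi&=(Z-\tfrac32)+(y-\tfrac32),\\
\psi&=S_2(c^2): & \Psi&=\tfrac12S_2(Z)+\tfrac12S_2(y)+\tfrac56(Z-\tfrac32)(y-\tfrac32)+4[\bm C\bm C]:[\bm g\bm g],\\
\psi&=[\bm c\bm c]: & \Psi&=2[\bm C\bm C]+2[\bm g\bm g],\\
\psi&=(c^2-\tfrac52)\bm c: & \Psi&=(Z-\tfrac52)\bm C+\tfrac53(y-\tfrac32)\bm C+4[\bm g\bm g]\cdot\bm C .
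\end{align}
The distinct functions of $\bm C$ appearing here are orthogonal, with
\begin{gather}
\overline{C_iC_j}=\tfrac14\delta_{ij},\qquad \overline{(Z-\tfrac32)^2}=\tfrac32,\qquad
\overline{S_2(Z)^2}=\overline{(Z-\tfrac52)^2C^2}=\tfrac{15}8,\nonumber\\
\overline{[\bm C\bm C]:[\bm C\bm C]}=\tfrac58,\qquad
\overline{[\bm C\bm C]\,([\bm C\bm C]:[\bm g\bm g])}=\tfrac18[\bm g\bm g].
\end{gather}
In addition, $[\bm g\bm g]:([\bm g\bm g]-H[\bm g'\bm g'])=\Delta_{\rm t}/4$.

Taking $\varphi=a_2S_2(c^2)$ with $\psi=1$ and $\psi=c^2-3/2$ gives Eq.~(\ref{eq:rates}). For $\psi=S_2(c^2)$ we find
\begin{equation}
\int d\bm v\,S_2(c^2)I=-\frac{n\nu}2\av{\frac{\Delta_2}2+a_2\left\{\frac{15}{32}\Delta_0+\frac{25}{24}\left(y-\frac32\right)\Delta_1+\frac{S_2\Delta_2}4+\frac{\Delta_{\rm t}}2\right\}}.
\end{equation}
Now $\int d\bm v\,S_2f=15na_2/8$, $\partial_tc^2=\zeta c^2$ and $x\,dS_2/dx=2S_2+\frac52(x-\frac32)$. Hence
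\begin{equation}
\partial_ta_2=(\xi+2\zeta)a_2+\frac8{15n}\int d\bm v\,S_2I=\nu(s-\gamma a_2)\label{eq:a2t}
\end{equation}
to linear order in $a_2$. With $\partial_t\beta=\zeta\beta$ this yields Eqs.~(\ref{eq:a2}) and (\ref{eq:gamma}).

For $\psi=[\bm c\bm c]$ or $(c^2-5/2)\bm c$, add to $\varphi$ a small term linear in $\psi$. Isotropy gives $\int d\bm v\,\psi I=-\nu\omega\int d\bm v\,\psi f$, with
\begin{equation}
\omega=\frac1{2{\cal N}}\av{\overline{(\Psi+a_2W)\cdot(\Psi-H\Psi')}},\qquad
W=\psi_1S_2(c_2^2)+\psi_2S_2(c_1^2).\label{eq:omega}
\end{equation}
The dot contracts all indices. The norm ${\cal N}$ is the Maxwellian mean of $\psi\cdot\psi$, equal to $5/2$ for $\omega_\eta$ and $15/4$ for $\omega_\kappa$.

To evaluate the terms in $W$ we use Hermite (Wick) polynomials,
\begin{equation}
\wick F=\exp[-(\nabla_{c_1}^2+\nabla_{c_2}^2)/4]F=\exp[-(\nabla_C^2+\nabla_g^2)/8]F .
\end{equation}
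In this notation $S_2(c^2)=\wick{c^4}/2$ and $(c^2-5/2)\bm c=\wick{c^2\bm c}$, while
\begin{equation}
\wick{g^4}=\tfrac12S_2,\qquad \wick{g^6}=-\tfrac34S_3,\qquad \wick{g^4[\bm g\bm g]}=\tfrac12\bar S_2[\bm g\bm g].
\end{equation}
For homogeneous polynomials $F(\bm C)$ and $Q(\bm C)$, the average of $\wick F\;\wick Q$ is $4^{-k}Q(\bm\nabla_C)F$ if both have degree $k$. It vanishes if the degrees differ.

For the viscosity, $W$ is the part of $\wick{[\bm c_1\bm c_1]c_2^4}$ that is even in $\bm C$. Only degrees $0$ and $2$ in $\bm C$ contribute:
\begin{equation}
W_0=\tfrac12\bar S_2[\bm g\bm g],\qquad
W_2=\wick{\{4(\bm C\cdot\bm g)^2+2g^2C^2\}[\bm g\bm g]-8g^2(\bm C\cdot\bm g)[\bm C\bm g]+g^4[\bm C\bm C]}.
\end{equation}
The average of $W_2$ against $2[\bm C\bm C]$ is $\frac18(\frac{16}3-\frac{80}3+10)\wick{g^4}=-\frac{17}{24}S_2$. Equation (\ref{eq:weta}) follows.

For the heat flux,
\begin{equation}
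W=\wick{\{(C^2+g^2)^2-4(\bm C\cdot\bm g)^2\}\{(C^2+g^2)\bm C-2(\bm C\cdot\bm g)\bm g\}},
\end{equation}
and only degrees $1$ and $3$ contribute:
\begin{align}
W_1&=-\tfrac14S_3\bm C-\bar S_2[\bm g\bm g]\cdot\bm C,\\
W_3&=\wick{3g^4C^2\bm C-4g^2C^2(\bm C\cdot\bm g)\bm g-4g^2(\bm C\cdot\bm g)^2\bm C+8(\bm C\cdot\bm g)^3\bm g}.
\end{align}
The average of $W_3$ against $(Z-5/2)\bm C=2\wick{C^2\bm C}$ is $\frac1{32}(90-40-40+48)\wick{g^4}=\frac{29}{32}S_2$. This gives Eq.~(\ref{eq:wkappa}). Replacing $\Psi-H\Psi'$ in Eq.~(\ref{eq:omega}) by the momentum loss $2\bm C\Delta_0$ gives Eq.~(\ref{eq:wU}).

\section{Chapman-Enskog expansion}\label{app:CE}
Let $\Pi=P-nT\,\mathsf 1$. The leading Sonine form of the first-order distribution is
\begin{equation}
f^{(1)}=f_{\rm M}\left\{\frac{\Pi:[\bm c\bm c]}{nT}+\frac{4(c^2-5/2)\bm c\cdot\bm q}{5nTv_T}+a_US_2(c^2)\frac{\bm\nabla\cdot\bm U}\nu\right\}.
\end{equation}
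Multiply the Boltzmann equation by $m[\bm V\bm V]$ and by $mV^2\bm V/2$, and integrate. Use $\frac m6\int d\bm v\,V^4f^{(0)}=5nT^2(1+a_2)/2m$, and eliminate $\partial_t\bm U$ by Eq.~(\ref{eq:h2}). The momentum source then combines with the collision term into the moment of $(mV^2/2-5T/2)\bm V$. At first order in the gradients,
\begin{align}
(\partial_t^{(0)}+\nu\omega_\eta)\Pi&=-2nT[\bm\nabla\bm U],\\
(\partial_t^{(0)}+\nu\omega_\kappa)\bm q&=-\frac{5nT^2}{2m}\left\{(1+2a_2-\D a_2)\bm\nabla\ln T+a_2\bm\nabla\ln n\right\}.
\end{align}
The zeroth-order time derivative leaves $\bm U$ fixed, and
\begin{align}
\partial_t^{(0)}\{T^kX(\beta)\}&=\nu\zeta^*T^k(\D-k)X,\\
\partial_t^{(0)}\bm\nabla\ln T&=-\nu\left\{\zeta^*\bm\nabla\ln n+(\tfrac12\zeta^*-\D\zeta^*)\bm\nabla\ln T\right\},\\
\partial_t^{(0)}\bm\nabla\ln n&=-\nu\left\{\xi^*\bm\nabla\ln n+(\tfrac12\xi^*-\D\xi^*)\bm\nabla\ln T\right\}.
\end{align}
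By Eq.~(\ref{eq:red}), $\eta\propto T^{1/2}\eta^*$, $\kappa T\propto T^{3/2}\kappa^*$ and $\mu n\propto T^{3/2}\mu^*$. Inserting Eq.~(\ref{eq:const}) and comparing the coefficients of each gradient gives Eqs.~(\ref{eq:eta})--(\ref{eq:mu}).

For the scalar part, the dilation terms in the moment of $S_2(c^2)$ cancel against the adiabatic change of $T$. Equation (\ref{eq:a2t}) therefore holds along the flow for $a_2+a_U\bm\nabla\cdot\bm U/\nu$, up to second order in the gradients. Along the flow, $\ln\beta$ changes at the rate $\zeta+\frac23\bm\nabla\cdot\bm U$, and $\partial_t^{(0)}\nu^{-1}=\xi^*+\zeta^*/2$. The terms in $\bm\nabla\cdot\bm U$, linearized in $a_2$ and $a_U$, give Eq.~(\ref{eq:aU}).

\section{High temperature expansion}\label{app:high}
By homogeneity, at fixed $y$,
\begin{equation}
\lambda^2\int_0^ydw\,Hyy'\sin^2\chi=y^3G(x),\qquad x=\beta/y,\qquad 0\le G\le\lambda^2 .
\end{equation}
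To expand $G$, set $y=1$ and take $x<\min(\Lambda,e^2/\delta)$, so that no pair is trapped. Equation (\ref{eq:alpha}) gives $\sin\alpha\le x/\sqrt{u+x}$. For grazing collisions $\sin^2\chi=\sin^22\alpha\le4x^2/(u+x)$, so they contribute ${\cal O}(x^2\ln x)$.

For core collisions put $z=(1+x)t^2$ and $\lambda^2w=(1+x)(1-t^2)$, with $0\le t\le1$. The measure is $2(1+x)t\,dt$. For small $x$, both $u$ and $u'$ stay away from zero, so the integrand is smooth in $x$ uniformly in $t$. Let $N=1-\delta t^2$ and $\rho=1-\lambda^2\delta$. Then $\theta+\theta'=\phi+\alpha(u)+\alpha(u')$, where $\phi$ is independent of $x$ and
\begin{equation}
\sin\phi=\frac{(1+e)t\sqrt{1-t^2}}{\sqrt N},\qquad \cos\phi=\frac{(1+e)t^2-1}{\sqrt N}.
\end{equation}
Up to ${\cal O}(x^2)$,
\begin{equation}
(1+x)y'=N+x(2N-1),\qquad
\alpha(u)+\alpha(u')=\frac x2\sqrt{1-t^2}\left(\frac1{\sqrt{\Lambda+t^2}}+\frac1{N\sqrt{\Lambda+\rho t^2}}\right).
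\end{equation}
It follows that $G=(1+e)^2/6+jx/2+{\cal O}(x^2\ln x)$, with
\begin{gather}
j=4(1+e)^2\int_0^1dt\,t^3(1-t^2)\left(2-\frac1N\right)+4(1+e)(I_1+I_2),\\
I_1=\int_0^1\frac{p\,dt}{\sqrt{\Lambda+t^2}},\qquad
I_2=\int_0^1\frac{p\,dt}{N\sqrt{\Lambda+\rho t^2}},\qquad
p=t^2(1-t^2)\{(1+e)t^2-1\}.
\end{gather}

These integrals are elementary. Define $M_k(\rho)=\int_0^1dt\,t^{2k}/\sqrt{\Lambda+\rho t^2}$, so that
\begin{equation}
M_0=\frac{{\rm arsinh}\sqrt{\rho/\Lambda}}{\sqrt\rho},\qquad
2k\rho M_k=\sqrt{\Lambda+\rho}-(2k-1)\Lambda M_{k-1},
\end{equation}
continued analytically to $\rho\le0$. Taking $t/\sqrt{\Lambda+\rho t^2}$ as the variable gives $\int_0^1dt/(N\sqrt{\Lambda+\rho t^2})={\rm artanh}(1/\lambda)/e$. Dividing $p$ by $N$, we obtain
\begin{align}
j&=2(1+e)^2\left(\frac13-\frac{1+e^2}{2\delta^2}-\frac{2e^2\ln e}{\delta^3}\right)+4(1+e)(I_1+I_2),\label{eq:j}\\
I_1&=-(1+e)M_3(1)+(2+e)M_2(1)-M_1(1),\\
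I_2&=\frac1{1-e}\left\{M_2(\rho)+\frac{e^2+e-1}\delta M_1(\rho)+\frac{e^2}{\delta^2}\left(eM_0(\rho)-{\rm artanh}\frac1\lambda\right)\right\}.\label{eq:I2}
\end{align}
As a check, these give $j\to-\delta(1+e)/e$ for $\lambda\to1$. The same value follows directly from the thin well form $yy'\sin^2\chi=w(\sqrt u+\sqrt{e^2u-\delta\beta})^2$.

For $y>y_+$ we also have $\lambda^2\int_0^ydw\,z_+^k=(y+\beta)^{k+1}/(k+1)$. To first order in $\beta$, the operation $\lambda^2\int_0^ydw$ therefore maps
\begin{gather}
\Delta_1\mapsto\delta\left(\frac{y^2}2+\beta y\right),\qquad
\Delta_{\rm t}\mapsto\Omega_0\frac{y^3}6+\beta\Omega_1\frac{y^2}2,\nonumber\\
\Delta_2\mapsto\delta\left(y-\frac52\right)\left(\frac{y^2}2+\beta y\right)-\frac{\delta^2}2\left(\frac{y^3}3+\beta y^2\right).
\end{gather}
Integration over $y$ with the weight $\exp(-y)$ gives Eqs.~(\ref{eq:hz})--(\ref{eq:hk}).

The region $y<y_+$ contributes ${\cal O}(\beta^2)$. Since $G$ is bounded, its remainder is at most a constant times $x^2(1+|\ln x|)$ for all $x>0$, which integrates to ${\cal O}(\beta^2\ln\beta)$. The operator (\ref{eq:G}) preserves this order because $R(0)>0$, as shown next.

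\section{Existence of the solutions and low temperature limit}\label{app:low}
At $\beta=0$ we have $\gamma=(1+e)\{81-17e+30e^2(1-e)\}/240>0$. Equation (\ref{eq:HS}) gives $|a_2|\le1/4$, and hence $\omega_\eta-\zeta^*/2>0$ and
\begin{equation}
\omega_\kappa-2\zeta^*=(1+e)\left(\frac{9+7e}{60}+\frac{237e-221}{1920}a_2\right)>0 .
\end{equation}
Thus $R(0)>0$ in every scalar equation. The matrix for $(\kappa^*,\mu^*)$ is triangular at $\beta=0$, with positive diagonal. The integral (\ref{eq:G}) therefore converges at its lower end, while every nonzero homogeneous solution diverges there. The equations are linear with continuous coefficients, so this unique solution continues as long as $\zeta_{\rm M}$ and $\zeta^*$ are positive.

Under rule (I), $\zeta_{\rm M}>0$ by Eq.~(\ref{eq:zetaI}). At fixed $w/y$, the ratio $\Delta_1/y$ is nonnegative and nonincreasing in $y$. Comparison with the weight $y^2\exp(-y)$ gives $\av{y^2\Delta_1}\le12\av{\Delta_1}$. Since $-5/4\le S_2\le y^2/2+15/8$, we have $-5/4\le\av{S_2\Delta_1}/\av{\Delta_1}<8$. Equation (\ref{eq:rates}) then gives $\zeta^*>0$ for $-1/4\le a_2<8/5$.

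As $\beta\to\infty$, the triangle fills the quadrant. Because $0\le y'\le y$, all averages converge by dominated convergence, and their $\D$ derivatives tend to zero by Eq.~(\ref{eq:scale}). If the limiting $R$ has positive eigenvalues, the solution (\ref{eq:G}) tends to $R^{-1}B$.

Under rule (I) the limit has $\Delta_1=u$ and $\Delta_{\rm t}=2yu/3+yw/2$. The rates are then $\lambda^2$ times those in Eqs.~(\ref{eq:hz})--(\ref{eq:hk}) with $\beta=0$, $\delta=1$ and $\Omega_0=7/2$. This gives $a_2=16/97$ and, in units of $\lambda^2$,
\begin{equation}
\gamma=\frac{97}{240},\qquad \zeta^*=\frac{100}{291},\qquad \omega_\eta=\frac{1351}{1940},\qquad \omega_\kappa=\frac{687}{776}.
\end{equation}
All the limiting $R$ are positive, and Eq.~(\ref{eq:lowI}) follows.

Under rule (II) the limit is ballistic annihilation \cite{Coppex} of spheres of diameter $\lambda d$. In units of $\lambda^2$, $s=1/60$ and $\gamma=59/320$. Hence $a_2=16/177$ and
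\begin{equation}
\xi^*=\frac{176}{177},\qquad \zeta^*=\frac{106}{531},\qquad
\omega_\eta=\frac{13}{10}-\frac{7a_2}{960},\qquad \omega_\kappa=\frac{169}{120}-\frac{29a_2}{3840}.
\end{equation}
If the cooling does not stop, $\lambda^2\eta^*\to0.83$. The matrix for $(\kappa^*,\mu^*)$ has the eigenvalues $\omega_\kappa-3\zeta^*/2\simeq1.11$ and $\omega_\kappa-2\zeta^*-\xi^*\simeq0.014$. Both are positive, so the limits are finite in this approximation. The second eigenvalue is small enough that higher Sonine terms could change this conclusion.

\end{document}
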